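\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

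\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{The Lie correspondence for finitely presented group sheaves}

Let $S$ be a scheme of finite type over $k=\mathbf{C}$. A sheaf $F$ on the big \'etale site of $S$ is {\em P1} if there is a surjection $X\to F$ from a scheme of finite type. It is {\em P2} if, in addition, there is a surjection $R\to X\times_FX$ from a scheme of finite type. Simpson \cite{S} calls a group sheaf {\em presentable} when these two surjections can be chosen to have a lifting property named verticality (see \S 5). His main theorem is the following list of properties of this class.
\newline
1.\, It includes the group schemes of finite type.
\newline
2.\, It is stable under kernels, quotients and extensions.
\newline
3.\, It is stable under pullback.
\newline
4.\, It is stable under finite direct image.
\newline
5.\, Over a point, its members are the algebraic groups.
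\newline
6.\, Each member has a largest connected subgroup $G^0$ in the class. Connectedness passes to quotients, extensions, pullbacks and finite direct images.
\newline
7.\, The tangent sheaf $\Lie(G)$ is a vector sheaf with a Lie bracket.
\newline
8.\, For $G$ connected, $\Lie(G)$ determines the quotient $G/Z(G)$ by the center.

\medskip

In this paper we remove verticality from the theorem, and we replace Property 8 by a Lie correspondence for subgroups and for morphisms. Call a group sheaf $G$ {\em weakly presentable} if it is P2 and the sheaf
$$
\Lie(G):\ B\mapsto \ker\big(G(B[\epsilon])\to G(B)\big)
$$
is a vector sheaf. An {\em artinian point} is a finite local $k$-algebra $A$ with a morphism $\Spec A\to S$. By Properties 3--5, $G(A)$ is the group of points of an algebraic group $G_A$ over $k$. Our results are the following.

\medskip\noindent
A.\, {\em Properties 1--6 hold for the class of all P2 group sheaves, and Properties 1--8 hold for the weakly presentable ones. Both inclusions
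$$
\{\mbox{presentable}\}\subset\{\mbox{weakly presentable}\}\subset\{\mbox{P2}\}
$$
are strict over the affine line.} Thus the middle class is the largest class of P2 group sheaves for which the list is valid.

\medskip\noindent
B.\, {\em Let $G$ be weakly presentable. Then $H\mapsto\Lie(H)$ is a bijection from the connected weakly presentable subgroups of $G$ to the vector subsheaves $\hh\subset\Lie(G)$ such that $\hh(A)$ is the Lie algebra of a closed subgroup of $G_A$ for every artinian point $A$. If $G$ is presentable, so are all these subgroups} (Corollary \ref{bijection}, Theorem \ref{presentable}).

\medskip\noindent
C.\, {\em Let $G,G'$ be weakly presentable, with $G$ connected. A morphism of Lie algebras $\Lie(G)\to\Lie(G')$ integrates to $G$ (resp.\ to a finite covering of $G$) if and only if it does so at every artinian point} (Theorem \ref{morphisms}).

\medskip\noindent
D.\, {\em The functor $\Lie$ is an equivalence from the weakly presentable $G$ with all $G_A$ unipotent to the nilpotent Lie algebras in vector sheaves. In particular, if such a $G$ is abelian then it is a vector sheaf} (Theorem \ref{unipotent}).

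\medskip\noindent
E.\, {\em Let $L$ be a Lie algebra in vector sheaves. Then $L/Z(L)$ is the Lie algebra of a presentable subgroup of $\Aut(L)$ if and only if every $L(A)$ is the Lie algebra of an algebraic group} (Theorem \ref{adjoint}). {\em This condition does not make $L$ itself integrable, even locally on $S$ and for $L$ a vector bundle} (Proposition \ref{counter}).

\medskip

Statement D contains Conjecture 1 of \cite[\S 10]{S}. It follows, as foreseen there, that in the definition of a very presentable $n$-stack the condition on the higher homotopy sheaves amounts to unipotence at artinian points. Statement A decides, negatively, whether P2 group sheaves are automatically presentable, a possibility raised in the introduction of \cite{S}. It also provides the theory of the connected component which was missing for them. Statement C answers Questions 3 and 4 of \cite[\S 9]{S}, and E addresses Question 1. The examples of \S 7 show that D fails for general P2 group sheaves, and that artinian points cannot be replaced by reduced points.

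There are two main steps. The first is to prove that a P2 group sheaf over a field is an algebraic group. The criteria of Murre \cite{Murre}, Matsumura--Oort \cite{MO} and Artin \cite{Artin2} take pro-representability as a hypothesis, whereas here it is what has to be proved. We construct a minimal formal scheme covering the formal group, and minimality produces the unital multiplication that verticality supplies in \cite{S}. The use of such a multiplication and of its squaring map is Simpson's idea, and smoothness then follows by the usual argument for Cartier's theorem.

The second step is integration. Given a section $v$ of $\hh$, we want an algebraic curve $\phi(t)$ in $G$ with initial velocity $v$ and with $\phi^{-1}\phi'\in\hh$. There is a formal solution $\exp(tv)$, but Artin approximation does not apply to differential equations. However, this equation can be tested at finitely many thickened generic points, and at these it follows from an algebraic condition on $\phi$.

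Apart from \cite{S}, the closest work known to us is that of Le Barbier Gr\"unewald \cite{LB}, who integrates flat families of algebraic subalgebras of the Lie algebra of a fixed algebraic group, parametrized by a variety. In our situation nothing is assumed flat, reduced or representable. The negative part of E contrasts with the analytic theorem of Douady and Lazard \cite{DL}, who integrate any family of Lie algebras to a possibly nonseparated family of groups.

\subnumero{Notations}

The ground field $k$ may be any uncountable algebraically closed field of characteristic zero. Sheaves are taken on all $S$-schemes, with the \'etale topology. A P2 sheaf is determined by its values on schemes of finite type, so this gives the same P2 sheaves as the noetherian site of \cite{S}. We write $F(B)$ for $F(\Spec B)$, and $\epsilon,\epsilon'$ denote variables of square zero.

A surjection of sheaves is surjective on artinian points, since these are strictly henselian. For a field $K\supset k$, a {\em $K$-artinian point} is a finite local $K$-algebra $A$ with residue field $K$, together with a $k$-morphism $\Spec A\to S$.

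Algebraic groups need not be affine or connected. A subalgebra of the Lie algebra of an algebraic group is {\em algebraic} if it is the Lie algebra of a closed subgroup. In characteristic zero this condition is insensitive to extension of the ground field.

\numero{Generalities on P2 sheaves}

The results of \cite[\S 1]{S}, applied with the class of all morphisms, give the following facts over any noetherian base. Fiber products of P2 sheaves are P2. A P1 subsheaf of a P2 sheaf is P2. If two terms of a short exact sequence of group sheaves are P2, so is the third. A P2 sheaf commutes with filtered colimits of rings. Also, the condition P2 is preserved by pullback and is \'etale local on the base.

A P2 sheaf is described by finitely many morphisms of schemes of finite type. The same goes for a morphism of P2 sheaves, an equality of two morphisms, and the surjectivity of a morphism. Such data over a field therefore descend to a finitely generated subring. We refer to this as {\em spreading out}.

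\begin{lemma}\label{direct}
If $\pi:S'\to S$ is finite, then $\pi_*$ takes P2 sheaves to P2 sheaves.
\end{lemma}
{\em Proof:}
We follow \cite[Lemma 3.3]{S}, with $S$ affine. The functor $\pi_*$ preserves fiber products. It preserves surjections, because a finite algebra over a strictly henselian ring is a product of such rings. The sheaf $\pi_*\Af^1$ is the cokernel of a morphism $\Oo^a\to\Oo^b$, hence is P2. An affine scheme $X$ of finite type over $S'$ is a fiber product of affine spaces, so $\pi_*X$ is P2. Now apply $\pi_*$ to a presentation by affine schemes and use \cite[Lemma 1.11]{S}.
\eop

We use the {\em strong approximation theorem} \cite{PP,Popescu}: a finite system of polynomial equations over an excellent henselian local ring has a solution as soon as it has one modulo each power of the maximal ideal.

\begin{lemma}\label{krull}
Let $F'\subset F$ be P2 sheaves over an excellent scheme $T$, let $\xi\in F(T)$ and let $x\in T$. If the restriction of $\xi$ to $\Oo_{T,x}/\mm^n$ lies in $F'$ for every $n$, then $\xi$ lies in $F'$ over a Zariski neighborhood of $x$.
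\end{lemma}
{\em Proof:}
Choose a surjection $Y\to T\times_FF'$ with $Y$ affine of finite type over $T$. Over the strict henselization of $T$ at $x$, the scheme $Y$ has a point modulo each power of the maximal ideal. Hence it has a point, which extends to an \'etale neighborhood of $x$. Take the image of this neighborhood in $T$.
\eop

\begin{corollary}\label{test}
For P2 sheaves over $S$, the following can be tested on artinian points: inclusion between P1 subsheaves, equality of two morphisms, and surjectivity or injectivity of a morphism.
\end{corollary}
{\em Proof:}
For an inclusion $F''\subset F'$, apply the lemma at the closed points of a scheme of finite type covering $F''$. The other cases follow by considering equalizers, images and diagonals.
\eop

The next lemma is contained in the proof of \cite[Theorem 1.3]{S}.

\begin{lemma}\label{formal}
Let $X\to F$ be a surjection from an affine scheme of finite type to a P2 sheaf. Let $C$ be a complete noetherian local $k$-algebra over $S$ with residue field $k$. Every compatible system $\xi_n\in F(C/\mm^n)$ comes from a point of $X(C)$.
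\end{lemma}
{\em Proof:}
By Weil restriction, $X(C/\mm^n)$ is the set of points of a $k$-scheme of finite type. The lifts of $\xi_n$ form a nonempty subset, which is constructible because the fiber of $X\to F$ over $\xi_n$ is P1. As $k$ is uncountable and algebraically closed, an inverse sequence of nonempty constructible sets has nonempty limit.
\eop

\subnumero{Vector sheaves}

A {\em vector scheme} is a scheme $\Spec\Sym(\omega)$ with $\omega$ coherent. A {\em vector sheaf} is locally the cokernel of a morphism of vector schemes. The notion is due to Hirschowitz \cite{H}; see \cite{Jaffe} for its relation with the coherent functors of Auslander and Artin. We use the following facts from \cite[\S 4]{S}.

Vector sheaves form a full abelian subcategory of abelian sheaves, closed under extensions and internal $\Hom$. Each has a unique $\Oo$-module structure, respected by all morphisms. Taking sections over an affine scheme is exact on this subcategory. If $Q$ is a vector sheaf then $Q$ and $\Aut(Q)$ are presentable. Over an affine base, $Q$ is a quotient of a vector scheme, and there is a morphism $M\to N$ of finite modules such that
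\begin{equation}\label{kernel}
Q(B)=\ker(M\otimes B\to N\otimes B).
\end{equation}
In particular $Q(C)=Q(B)\otimes_BC$ for $C$ flat over $B$, and finite direct images of vector sheaves are vector sheaves.

\begin{lemma}\label{vector}
Let $Q$ be a vector sheaf over a $k$-algebra $B$ of finite type.
\newline
1.\, There are finitely many rings $A_i=B_{\pp_i}/\pp_i^{n}B_{\pp_i}$, with $\pp_i$ prime, such that $Q(C)\to\bigoplus_iQ(C\otimes_BA_i)$ is injective for every flat $B$-algebra $C$.
\newline
2.\, If $Q$ vanishes at all artinian points supported at a closed point $x$, then it vanishes over a neighborhood of $x$.
\end{lemma}
{\em Proof:}
Write $Q$ as in (\ref{kernel}) over $B$. A primary decomposition of $0\subset M$ gives an injection $M\to\bigoplus M\otimes_BA_i$, where the $\pp_i$ are the associated primes of $M$ and $n$ is large. It remains injective after a flat base change, which proves 1. In 2, the sheaf $Q$ is zero over each $B/\mm_x^n$ by Corollary \ref{test}. Apply Lemma \ref{krull} to the identity section of $\End(Q)$.
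\eop

\numero{The case of a field}

Consider functors from finite local $k$-algebras to sets. A {\em germ} is such a functor which is pro-represented by a complete noetherian local $k$-algebra with residue field $k$. Its {\em rank} is the dimension of its tangent space. By Schlessinger's theorem \cite{Sch}, the germs are the functors which take $k$ to a point, commute with fiber products, and have finite dimensional tangent space. Consequently {\em a filtered colimit of germs of rank $\le r$ is a germ of rank $\le r$.}

An {\em H-functor} is a functor $M$ with $M(k)$ a point, together with a multiplication $M\times M\to M$ for which this point is a two-sided unit. Associativity is not required. Call $M$ {\em bounded} if, for some $r$, every morphism from a germ to $M$ factors through a germ of rank $\le r$. A {\em cover} of $M$ is a morphism $P\to M$ from a germ, through which every morphism from a germ to $M$ factors. A cover is surjective on points.

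\begin{lemma}\label{cover}
A bounded H-functor $M$ has a cover. If $p:P\to M$ is a cover of least rank, then $P$ is smooth, and it has a structure of H-functor for which $p$ is multiplicative.
\end{lemma}
{\em Proof:}
Well-order the isomorphism classes of morphisms $Q_\alpha\to M$ from germs. We construct a direct system of germs $P_\alpha\to M$ of rank $\le r$, starting with the point and taking colimits at limit ordinals. Given $P_\alpha$, factor the product morphism $P_\alpha\times Q_\alpha\to M$ through a germ $P_{\alpha+1}$ of rank $\le r$. Restriction to the two axes gives morphisms $P_\alpha\to P_{\alpha+1}$ and $Q_\alpha\to P_{\alpha+1}$ over $M$. The colimit of the whole system is a cover.

Let $P$ be a cover of least rank, and let $f$ be an endomorphism of $P$ over $M$. The colimit of $P\stackrel{f}{\to}P\stackrel{f}{\to}\cdots$ is again a cover. Its rank would be smaller than that of $P$ if the differential of $f$ were not invertible. So $f$ induces a surjective endomorphism of the noetherian ring of $P$, and is an automorphism.

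Lift the product $P\times P\to M$ to $\mu_0:P\times P\to P$. Its restrictions $f_1,f_2$ to the axes are automorphisms over $M$. Then $\mu=\mu_0\circ(f_1^{-1}\times f_2^{-1})$ is a unital multiplication compatible with $p$.

Write the ring of $P$ as $k[[x_1,\ldots,x_d]]/I$ with $I\subset(x)^2$. Multiplication by the $i$th basic tangent vector defines a continuous derivation of this ring. It lifts to a derivation of $k[[x]]$ which preserves $I$ and has the value $\partial/\partial x_i$ at the origin. If $I\ne0$, one of these derivations lowers the order of a nonzero element of least order in $I$. This is absurd, so $P$ is smooth.
\eop

\begin{proposition}\label{prorep}
If $G$ is a P2 group sheaf over $k$, then $\widehat G:A\mapsto\ker(G(A)\to G(k))$ is a smooth germ.
\end{proposition}
{\em Proof:}
Choose surjections $X\to G$ and $Y\to X\times_G\{1\}$ from affine schemes of finite type. By Lemma \ref{formal}, a morphism from a germ to $\widehat G$ factors through the completion of $X$ at a closed point. Hence $\widehat G$ is bounded. Let $p:(P,\mu)\to\widehat G$ be as in Lemma \ref{cover}, and lift it to a morphism $P\to\widehat X_x$.

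The subfunctor $N=p^{-1}(1)$ of $P$ is an H-functor. It is bounded: by Lemma \ref{formal}, a morphism from a germ to $N$ factors through one of the germs $P\times_{\widehat X_x}\widehat Y_y$. Let $q:P'\to N\subset P$ be a cover of least rank, with its multiplication.

Suppose that $q$ is not constant. It is a morphism of smooth germs which commutes with the squaring maps, and these have linear part $2$. The lowest homogeneous term $q_m$ of $q$ therefore satisfies $2^mq_m=2q_m$, so $m=1$. Choose a formal line $\ell\subset P'$ on which the differential of $q$ is nonzero, and a smooth hypersurface $P_1\subset P$ transverse to $q(\ell)$. Then $(a,b)\mapsto\mu(q(a),b)$ is an isomorphism $\ell\times P_1\to P$, and it transforms $p$ into $(a,b)\mapsto p(b)$. Thus $P_1$ is a cover of $\widehat G$, contradicting minimality.

So $N$ is a point. For $a,b\in P(A)$ we can write $b=\mu(c,a)$, because $(c,a)\mapsto(\mu(c,a),a)$ is an automorphism of $P\times P$. If $p(a)=p(b)$ then $c\in N(A)$, whence $a=b$. Thus $p$ is an isomorphism.
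\eop

\begin{theorem}\label{field}
A P2 group sheaf over any field of characteristic zero is an algebraic group.
\end{theorem}
{\em Proof:}
First suppose that the field is $k$, and let $d$ be the rank of $\widehat G$. The sheaf $\Lie(G)$ is P2 by Lemma \ref{direct}. A basis $v_1,\ldots,v_d$ of the tangent space of $\widehat G$ defines a morphism
$$
\Af^d\to\Lie(G),\qquad (b_i)\mapsto v_1(b_1\epsilon)\cdots v_d(b_d\epsilon).
$$
It is bijective on artinian points by Proposition \ref{prorep}, hence is an isomorphism.

By Lemma \ref{formal} and Artin approximation, there is a morphism $f:U\to G$, with $U$ affine and \'etale over $\Af^d$, whose differential at some point is invertible. The sections $f^{-1}\partial_if\in\Lie(G)(U)=\Oo(U)^d$ form a square matrix. After shrinking $U$ this matrix is invertible. Let $U'\to G$ be the disjoint union of the translates of $f$ by the elements of $G(k)$. It identifies the completion of $U'$ at any closed point with a translate of $\widehat G$. We deduce the following property.

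\smallskip
$(*)$ {\em Let $T$ be of finite type, let $\xi\in G(T)$, and let $u\in U'(k)$ lie over $\xi(x)$ for some $x\in T(k)$. Then $\xi$ lifts to $U'$ on an \'etale neighborhood of $x$, with $x\mapsto u$. Two such lifts agree near $x$.}
\smallskip

Indeed, there is a unique formal lift. Existence follows from Lemma \ref{formal} and Artin approximation, applied to a scheme covering the fiber product of $T$ with the relevant translate of $U$. Uniqueness holds because $U'$ is a scheme.

In particular $U'\to G$ is surjective. Let $R$ be the disjoint union of the affine schemes \'etale over $U'$ which are equipped with a section of the first projection $U'\times_GU'\to U'$. By $(*)$, the morphism $R\to U'\times_GU'$ is surjective, and the relation $R\times_{U'\times U'}R$ is open in $R\times_{U'}R$. So $U'\times_GU'$ is an algebraic space \'etale over $U'$, and $G$ is an algebraic space locally of finite type. Condition P2 makes it quasi-compact and quasi-separated. Such a group algebraic space over a field is a scheme \cite[Lemma 4.2]{Artin2}.

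For an arbitrary field $K$, apply the above over an uncountable algebraically closed extension. Spread out the resulting isomorphism to a $K$-algebra of finite type, and specialize at a closed point. We find that $G$ becomes a scheme of finite type over a finite extension of $K$. This extension is \'etale, so $G$ is an algebraic space, and we conclude as before.
\eop

\numero{The Lie algebra sheaf}

We return to a general base $S$. Let $G$ be a P2 group sheaf and let $A$ be a $K$-artinian point. By Lemma \ref{direct} and Theorem \ref{field}, the functor
$$
G_A:\ D\mapsto G(A\otimes_KD)
$$
is an algebraic group over $K$. The sheaf $\Lie(G)$ is P2, and $\Lie(G)(A)=\Lie(G_A)$. As in \cite{S}, we say that $G$ is {\em connected} (resp.\ {\em finite}) if $G_A$ is so for every artinian point $A$.

\begin{proposition}\label{lie}
The sheaf $\Lie(G)$ is a Lie algebra over $\Oo$, inducing the usual structure on each $\Lie(G_A)$. The functor $\Lie$ is exact, and commutes with pullbacks and finite direct images.
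\end{proposition}
{\em Proof:}
Addition comes from the group law, and a scalar $b$ acts by $\epsilon\mapsto b\epsilon$. The following statements hold for the algebraic groups $G_A$. By Lemma \ref{direct} and Corollary \ref{test} they therefore hold over every ring $B$.

First, addition is commutative. Second, we have $v(\epsilon+\epsilon')=v(\epsilon)v(\epsilon')$ modulo $\epsilon\epsilon'$, which gives $(b+b')v=bv+b'v$. Third, $v\mapsto v(\epsilon\epsilon')$ identifies $\Lie(G)(B)$ with the group of elements of $G(B[\epsilon,\epsilon'])$ which are trivial modulo $\epsilon$ and modulo $\epsilon'$. We can thus define
$$
[v,w](\epsilon\epsilon')=v(\epsilon)w(\epsilon')v(\epsilon)^{-1}w(\epsilon')^{-1}.
$$
This is compatible with scalars by construction. Additivity, antisymmetry and the Jacobi identity are tested on artinian points.

Exactness is also tested there, since a surjection of algebraic groups in characteristic zero is surjective on Lie algebras. The last assertion follows from the definition.
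\eop

\begin{corollary}\label{closure}
The P2 group sheaves satisfy Properties 1--5. The weakly presentable ones satisfy Properties 1--5 and 7, and include the presentable ones.
\end{corollary}
{\em Proof:}
The first assertion follows from \S 1 and Theorem \ref{field}. For the second, combine Proposition \ref{lie} with the stability properties of vector sheaves, noting that the Lie algebra of a group scheme of finite type is a vector scheme. The last assertion is \cite[Theorem 5.2]{S}.
\eop

\begin{lemma}\label{exp}
For $v\in\Lie(G)(B)$ there is a compatible system $\exp(tv)\in G(B[t]/t^n)$, natural in $B$ and equal to $v(t)$ for $n=2$. At a $K$-artinian point $A$ it is the formal one-parameter subgroup of $G_A$ with derivative $v$.
\end{lemma}
{\em Proof:}
For $n\ge2$, let $E_n(B)$ be the set of $\gamma\in G(B[t]/t^n)$ with $\gamma(0)=1$ and $\gamma(2t)=\gamma(t)^2$. This is a P2 sheaf. In an algebraic group we can write $\gamma=\exp w(t)$, and the equation says that $w$ is linear in $t$. So reduction modulo $t^2$ is a morphism $E_n\to\Lie(G)$ which is bijective on artinian points. It is an isomorphism, and we take its inverse.
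\eop

\numero{Integration of subalgebras}

In this section $G$ is a P2 group sheaf and $L=\Lie(G)$. We fix a sheaf of $\Oo$-Lie subalgebras $\hh\subset L$ such that {\em $Q=L/\hh$ is a vector sheaf}. Then $\hh$ is P2. We say that $\hh$ is {\em algebraic at} a $K$-artinian point $A$ if $\hh(A)\subset\Lie(G_A)$ is algebraic.

\begin{lemma}\label{generic}
If $\hh$ is algebraic at all artinian points, then it is algebraic at all $K$-artinian points, for every $K\supset k$.
\end{lemma}
{\em Proof:}
Descend $S,G,\hh$ to $S_0,G_0,\hh_0$ over a countable subfield $k_0\subset k$. A given $K$-artinian point has the form $A_0\otimes_{K_0}K$, where $K_0\supset k_0$ is countable and $A_0$ is a $K_0$-artinian point of $S_0$. The formation of $(G_0)_{A_0}$ and of the kernel $\hh_0(A_0)$ commutes with extensions of $K_0$. Choose a $k_0$-embedding $K_0\to k$. Then $A_0\otimes_{K_0}k$ is an artinian point of $S$. So $\hh_0(A_0)$ becomes algebraic over $k$, and hence is algebraic over $K_0$ and over $K$.
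\eop

Let $T=\Spec B$ be of finite type over $S$, and let $v\in\hh(B)$. Let $A_1,\ldots,A_r$ be the $B$-algebras attached to $Q$ by Lemma \ref{vector}. Choose in each $A_i$ a coefficient field $K_i\supset k$, so that $A_i$ is a $K_i$-artinian point.

If $X$ is \'etale over an affine line with coordinate $t$, over any $S$-scheme, and if $\phi\in G(X)$, we put
$$
\delta\phi=\phi(t)^{-1}\phi(t+\epsilon)\in L(X).
$$

\begin{proposition}\label{curves}
Suppose that $\hh$ is algebraic at $A_1,\ldots,A_r$. Then there exist an \'etale covering $T'\to T$ of finite type, an \'etale morphism $X\to T'\times\Af^1$ of finite type with a section $o:T'\to X$ over $t=0$, and an element $\phi\in G(X)$, such that:
\newline
1.\, the fibers of $X\to T'$ are geometrically connected;
\newline
2.\, $\phi\equiv\exp(tv)$ modulo $t^2$;
\newline
3.\, $\delta\phi\in\hh(X)$.
\end{proposition}
{\em Proof:}
{\em Step 1. An algebraic condition over $A_i$.} Let $\Gamma_i\subset G_{A_i}$ be a closed subgroup with Lie algebra $\hh(A_i)$. By adjunction, the inclusion corresponds to a morphism of group sheaves over $A_i$,
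$$
\rho_i:\Gamma_i\otimes_{K_i}A_i\to G|_{A_i}.
$$
Its image $H_i$ is a P2 sheaf over $A_i$. By Lemma \ref{exp},
\begin{equation}\label{inH}
\exp(tv)\in H_i(A_i[t]/t^n)\quad\mbox{for all }n.
\end{equation}
Over an $A_i$-algebra $C$, the differential of $\rho_i$ is the $C$-linear map $\hh(A_i)\otimes_{K_i}C\to L(C)$ extending the restriction map. Its image lies in $\hh(C)$. Sections of $H_i$ lift locally through $\rho_i$, so we obtain
\begin{equation}\label{ode}
\phi\in H_i(Y)\ \Longrightarrow\ \delta\phi\in\hh(Y)\qquad\mbox{for $Y$ \'etale over $A_i[t]$.}
\end{equation}

For a $B[t]$-algebra $C$, let $C_i$ be the localization of $C\otimes_BA_i$ at the set of elements congruent to $1$ modulo $t$. Let $\Phi(C)$ be the set of $\phi\in G(C)$ which agree with $\exp(tv)$ in $G(C/t^2)$, and whose image in $G(C_i)$ lies in $H_i(C_i)$ for every $i$. The second condition says that $\phi$ lies in $H_i$ on a neighborhood of $\{t=0\}$ in $\Spec(C\otimes_BA_i)$. The functor $\Phi$ commutes with filtered colimits, because $G$, the $H_i$ and the functors $C\mapsto C_i$ do.

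{\em Step 2. A formal solution.} Fix a closed point $x\in T$, and let $\widehat C$ be the completion of $B[t]$ at $(x,0)$. Lemma \ref{formal} gives $\gamma\in G(\widehat C)$ agreeing with $\exp(tv)$ modulo every power of the maximal ideal. Lemma \ref{krull}, applied to the local ring $\widehat C/t^n$, shows that $\gamma\equiv\exp(tv)$ modulo $t^n$ for every $n$.

The ring $\widehat C\otimes_BA_i$ is essentially of finite type over $\widehat C$, hence excellent. By (\ref{inH}), $\gamma$ lies in $H_i$ on all infinitesimal neighborhoods of any point of its spectrum where $t$ vanishes. A second application of Lemma \ref{krull} gives $\gamma\in\Phi(\widehat C)$.

{\em Step 3. Approximation.} By Artin's theorem \cite[Theorem 1.12]{Artin1}, a functor commuting with filtered colimits which has a point over $\widehat C$ has a point over an \'etale neighborhood $\Spec C$ of $(x,0)$. So we get $\phi\in\Phi(C)$. By (\ref{ode}), the class of $\delta\phi$ in $Q$ vanishes over $(C/t^n)\otimes_BA_i$ for all $i$ and $n$. Since $C/t^n$ is flat over $B$, the choice of the $A_i$ implies that this class vanishes over $C/t^n$. By Lemma \ref{krull} we may shrink $\Spec C$ so that $\delta\phi\in\hh(C)$.

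Put $T'=\Spec(C/t)$, an \'etale neighborhood of $x$. The smooth $T'$-scheme $\Spec C\times_TT'$ has a tautological section $o$. Let $X$ be the union of the connected components of its fibers which meet $o$. This is open \cite[15.6.5]{EGA}, and its fibers are geometrically connected since they have rational points. Finitely many such $T'$ cover $T$, and we take their disjoint union.
\eop

Now choose $T$ and $v$ so that $v:T\to\hh$ is surjective.

\begin{theorem}\label{integration}
The following conditions are equivalent:
\newline
(a)\, $\hh=\Lie(H)$ for some P2 subgroup $H\subset G$;
\newline
(b)\, $\hh$ is algebraic at every artinian point;
\newline
(c)\, $\hh$ is algebraic at $A_1,\ldots,A_r$.
\newline
When they hold, there is exactly one connected $H$ as in (a).
\end{theorem}
{\em Proof:}
Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{generic}. Two connected subgroups with the same Lie algebra have the same artinian points, so they are equal. It remains to construct a connected $H$ under hypothesis (c). Take $\phi:X\to G$ as in Proposition \ref{curves}, and let $H$ be the image of
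$$
X\times_SX\to G,\qquad (y,y')\mapsto\phi(y)\phi(y').
$$
It is a P2 sheaf. We compute its value at an artinian point $A$.

For $w\in T'(A)$, the points of $X(A)$ over $w$ form a $k$-variety $X_w$. Since $X$ is \'etale over $T'\times\Af^1$, this variety is the product of a closed fiber of $X\to T'$ with the affine space $\mm_A$. So it is smooth and connected. The morphism $\phi_w:X_w\to G_A$ sends $o(w)$ to $1$. A tangent vector at $y\in X_w$ has the form $c\,\partial_t$ with $c\in A$, and the form $\phi_w^{-1}d\phi_w$ takes the value $c\,\delta\phi(y)$ on it. Hence $\phi_w^{-1}d\phi_w$ has values in $\hh(A)$.

Let $\Gamma\subset G_A$ be the subgroup generated by the images of all the $\phi_w$. By \cite[I.2.2]{Borel} it is closed and connected, and it is the image of a finite product
$$
\psi=\phi_{w_1}^{\pm1}\cdots\phi_{w_m}^{\pm1}:X_{w_1}\times\cdots\times X_{w_m}\to G_A.
$$
Since $\hh(A)$ is a subalgebra, the morphism $y\mapsto\Ad(\phi_w(y))\hh(A)$ from $X_w$ to a Grassmannian has zero differential. It is therefore constant, and $\Ad\Gamma$ preserves $\hh(A)$. The product rule now shows that $\psi^{-1}d\psi$ has values in $\hh(A)$. By generic smoothness, $\Lie(\Gamma)\subset\hh(A)$.

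Let $Z\subset\Gamma$ be the closure of the constructible set $\phi(X(A))$. For each $w$ there is a smooth curve mapping to $Z$ and passing through $1$ with velocity $v(w)$. These velocities exhaust $\hh(A)$, so the tangent cone of $Z$ at $1$ contains $\hh(A)$. Thus
$$
\dim Z\ge\dim\hh(A)\ge\dim\Gamma.
$$
It follows that $Z=\Gamma$ and $\Lie(\Gamma)=\hh(A)$. The product of two dense constructible subsets of a connected algebraic group is the whole group, so $H(A)=\Gamma(k)$.

By Corollary \ref{test}, $H$ is a subgroup of $G$. We have $H_A=\Gamma$, so $H$ is connected. The same corollary gives $\Lie(H)=\hh$.
\eop

\begin{corollary}\label{bijection}
If $G$ is weakly presentable, then $\Lie$ is a bijection from its connected weakly presentable subgroups to the vector subsheaves of $\Lie(G)$ whose values at artinian points are algebraic subalgebras.
\end{corollary}
{\em Proof:}
Such a subsheaf is closed under the bracket by Corollary \ref{test}, and the quotient of $\Lie(G)$ by it is a vector sheaf.
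\eop

\begin{corollary}\label{component}
Property 6 holds for P2 group sheaves and for weakly presentable group sheaves.
\end{corollary}
{\em Proof:}
Take $\hh=L$, so that $Q=0$. We get a P2 subgroup $G^0$ with $(G^0)_A=(G_A)^0$ and $\Lie(G^0)=L$. It contains every connected P2 subgroup, by Corollary \ref{test}. The stability of connectedness is read off from the groups $G_A$. For a finite morphism $\pi:S'\to S$, note that $(\pi_*G)_A$ is the product of the $G_{A'}$ over the local components $\Spec A'$ of $S'\times_S\Spec A$.
\eop

\begin{corollary}\label{bundle}
Suppose that $S$ is integral and that $\hh$ and $L/\hh$ are vector bundles. If $\hh$ is algebraic at the generic point of $S$, then it is algebraic at every artinian point.
\end{corollary}
{\em Proof:}
We may suppose $S$ affine and take for $T$ the total space of $\hh$. The family $A_i$ can then be taken to consist of the function field of $T$ alone.
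\eop

\numero{Verticality}

A morphism $F\to F'$ is {\em vertical} if it has the following property \cite[\S 2]{S}. Let $Y$ be an $S$-scheme with closed subschemes $Y_1,\ldots,Y_n$ and pairwise commuting $S$-retractions onto them. Suppose given $Y\to F'$, and lifts $Y_i\to F$ which agree on the intersections. Then these extend to a lift on an \'etale neighborhood of any given point of $\bigcup Y_i$.

Vertical morphisms are stable under composition and base change, and include the surjective morphisms of group sheaves \cite[Theorem 2.2]{S}. For a morphism of P2 sheaves it suffices to consider artinian points $Y$ \cite[Lemma 2.1]{S}.

When the base is an artinian point $A_0$, and $F$ is a sheaf with a distinguished section, we define a functor $F^+$ on augmented finite local $A_0$-algebras. Its value $F^+(A)$ is the fiber of $F(A)\to F(A_0)$ over that section.

\begin{lemma}\label{plus}
If $G$ is presentable over $A_0$, then the algebraic groups $G^+(A)$ are unipotent.
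\end{lemma}
{\em Proof:}
It suffices to show that they have no torsion. Let $X\to G$ be the vertical surjection of a presentation, and let $N\subset X$ be the fiber over $1$. Choose $e\in N(A_0)$. Base change of the second surjection of the presentation gives a vertical surjection $R\to N$ from a scheme of finite type. Choose a section of $R$ over $e$.

The lifting property for one subscheme shows that $X^+\to G^+$ and $R^+\to N^+$ are surjective. The lifting property for two axes gives a unital multiplication on $X$ near $e$ lifting that of $G$, and then one on $R$ lifting that of $N$. The corresponding $n$th power maps $[n]$ act by $n$ on the conormal modules of the sections. So they are bijective on $X^+$ and on $R^+$. Suppose that $x\in X^+(A)$ lies over an element whose $n$th power is $1$. Then $[n]x\in N^+(A)=[n]N^+(A)$, and hence $x\in N^+(A)$.
\eop

Let $H$ be weakly presentable with Lie algebra $\hh$. Suppose that $W$ is \'etale and of finite type over a vector scheme $V$, and that $\psi:W\to H$ is a morphism. The formula $(w,u)\mapsto\psi(w)^{-1}\psi(w+\epsilon u)$ defines a morphism of vector sheaves $D\psi:V|_W\to\hh|_W$. Indeed, on artinian points it is the left-trivialized differential of $W(A)\to H_A$, so it is additive.

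\begin{lemma}\label{chart}
If $H$ is a subgroup of a presentable group sheaf and $D\psi$ is surjective, then $\psi$ is vertical.
\end{lemma}
{\em Proof:}
Consider a lifting problem with $Y$ an artinian point. The product of the retractions retracts $Y$ onto $\bigcap Y_i=\Spec A_0$, and all the retractions are $A_0$-morphisms. So we may take $S=\Spec A_0$. The given lifts have a common restriction $w\in W(A_0)$. After translating in $V$ and in $H$, we may assume that $w$ lies over $0$ and that $\psi(w)=1$. The problem then involves only the morphism $V^+=W^+\to H^+$.

By Lemma \ref{plus}, the logarithm identifies the functor $H^+$ with $\hh^+$. Evaluating on the infinitesimal neighborhoods of the zero section of $V$ and using (\ref{kernel}), we can write $\log\psi=\sum_{m\ge1}\psi_m$, with $\psi_m\in\hh(V)$ homogeneous of degree $m$. The linear term $\psi_1:V\to\hh$ is the value of $D\psi$ at $w$, so it is surjective. It is therefore surjective on sections over the affine scheme $V$, in each degree. Write $\psi_m=\psi_1\circ\alpha_m$, with $\alpha_m:V\to V$ homogeneous of degree $m$ and $\alpha_1$ the identity.

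The series $\alpha=\sum\alpha_m$ is an automorphism of $V^+$, and $\log\psi=\psi_1\circ\alpha$. Our problem is thus equivalent to a lifting problem for $\psi_1$. This has a solution, because $\psi_1$ is a surjection of group sheaves.
\eop

\begin{theorem}\label{presentable}
A connected weakly presentable subgroup $H$ of a presentable group sheaf $G$ is presentable.
\end{theorem}
{\em Proof:}
The question is local on $S$ \cite[Corollary 2.5]{S}, so we may choose a surjection $v:V\to\hh$ from a vector scheme. Apply Proposition \ref{curves} to the group $H$, its full Lie algebra, and $T=V$. We obtain $\phi:X\to H$, with $X$ \'etale over the vector scheme $V\times\Af^1$.

The restriction of $D\phi$ to $V$ is a section over $X$ of the vector sheaf $\Hom(V,\hh)$. It equals $tv$ modulo $t^2$, since $\phi\equiv\exp(tv)$. By flat base change it has the form $t(v+tq)$ on each affine open subset of $X$. The morphism $v+tq$ is surjective at artinian points where $t$ is nilpotent, by Nakayama's lemma. By Lemma \ref{vector} it is surjective near $o(T')$. Hence the largest open set $W\subset X$ on which $D\phi$ is surjective meets every fiber of $X\to T'$.

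For each artinian point, $W(A)$ is a nonempty smooth variety, and its morphism to the connected group $H_A$ has surjective differential. This morphism is dominant, so the product map $W\times_SW\to H$ is surjective. The product map is also vertical: $W\to H$ is vertical by Lemma \ref{chart}, and the multiplication $H\times_SH\to H$ is isomorphic to a projection.

Put $Z=W\times_SW$. Then $Z\times_HZ=Z\times_GZ$. As $G$ is presentable, this sheaf receives a vertical surjection from a scheme of finite type \cite[Lemma 1.9]{S}.
\eop

\numero{Groups and their Lie algebras}

\subnumero{Morphisms}

A {\em finite covering} of a connected group sheaf $G$ is a surjective morphism $\widetilde G\to G$ with finite kernel, where $\widetilde G$ is connected and weakly presentable. It induces an isomorphism of Lie algebras.

\begin{theorem}\label{morphisms}
Let $G,G'$ be weakly presentable, with $G$ connected, and let $f:\Lie(G)\to\Lie(G')$ be a morphism of Lie algebra sheaves.
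\newline
1.\, The morphism $f$ comes from a morphism $G\to G'$ if and only if, for every artinian point, $f(A)$ comes from a morphism $G_A\to G'_A$. The morphism $G\to G'$ is then unique.
\newline
2.\, It comes from a morphism $\widetilde G\to G'$ on a finite covering of $G$ if and only if every $f(A)$ comes from a morphism on a finite covering of $G_A$. If $G$ and $G'$ are presentable, $\widetilde G$ can be chosen presentable.
\end{theorem}
{\em Proof:}
Necessity is clear, and uniqueness follows from Corollary \ref{test}. Under either hypothesis, the graph of $f$ is a vector subsheaf of $\Lie(G\times_SG')$ which is algebraic at every artinian point. Let $\widetilde G\subset G\times_SG'$ be the corresponding connected subgroup. Each $\widetilde G_A\to G_A$ is an isogeny, so $\widetilde G\to G$ is a finite covering. In case 1, $\widetilde G_A$ is the graph of a morphism, so $\widetilde G\to G$ is an isomorphism. The last assertion is Theorem \ref{presentable}.
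\eop

{\em Remark:} In part 2, no bound is assumed on the degrees of the coverings of the $G_A$. Applied to an isomorphism $f$, the theorem gives the form of Property 8 which retains the center: for $G,G'$ connected, $f$ comes from an isomorphism $G\cong G'$ exactly when each $f(A)$ comes from an isomorphism $G_A\cong G'_A$.

\subnumero{Unipotent group sheaves}

By a {\em vector Lie algebra} we mean a vector sheaf with a Lie bracket. It is {\em nilpotent} if all iterated brackets of some fixed length vanish.

\begin{lemma}\label{engel}
A vector Lie algebra $L$ is nilpotent if $L(A)$ is nilpotent for every artinian point $A$.
\end{lemma}
{\em Proof:}
Choose a surjection $v:\Spec B\to L$ with $B$ of finite type. Put $E=\End(L)$ and $\theta=\ad(v)\in E(B)$. By (\ref{kernel}), $B[\theta]\subset E(B)$ is a finite commutative $B$-algebra.

Suppose that $\theta$ is not nilpotent. Then some maximal ideal of $B[\theta]$ does not contain it. Let $\mm$ be the maximal ideal of $B$ below this one, and let $\widehat B$ be the completion at $\mm$. The ring $B[\theta]\otimes_B\widehat B\subset E(\widehat B)$ is a product of local rings, in one of which $\theta$ is a unit. So it has a nonzero idempotent $e$ divisible by all powers of $\theta$. For an artinian point $A$ over $B/\mm^n$, the operator $\theta$ is nilpotent on $L(A)$, so $e$ kills $L(A)$. By Corollary \ref{test}, $e$ vanishes in each $E(B/\mm^n)$. Lemma \ref{krull} gives $e=0$, a contradiction.

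Thus $\ad(x)^N=0$ for a fixed $N$ and all sections $x$. By Zelmanov's theorem \cite{Z}, a Lie algebra of characteristic zero satisfying this identity is nilpotent, of class bounded in terms of $N$.
\eop

\begin{theorem}\label{unipotent}
The functor $\Lie$ is an equivalence from the category of weakly presentable $G$ with all $G_A$ unipotent to the category of nilpotent vector Lie algebras. Every such $G$ is presentable. If $G$ is abelian, it is a vector sheaf.
\end{theorem}
{\em Proof:}
Unipotent algebraic groups are connected, and any morphism between their Lie algebras integrates. So the functor is fully faithful by Theorem \ref{morphisms}. Its values are nilpotent by Lemma \ref{engel}.

Conversely, let $L$ be a nilpotent vector Lie algebra. The Campbell--Hausdorff series is finite on $L$ and makes it a group sheaf. This group sheaf is presentable, since its underlying sheaf is a vector sheaf. Its values at artinian points are unipotent, and its Lie algebra is $L$. When the bracket is zero, the group law is addition.
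\eop

\subnumero{The adjoint representation}

A finite dimensional Lie algebra $\mathfrak g$ is the Lie algebra of some algebraic group if and only if $\ad(\mathfrak g)\subset\mathfrak{gl}(\mathfrak g)$ is algebraic \cite[\S 5.1]{Brion}. For a vector Lie algebra $L$, let $\Aut(L)$ be the automorphism group of the underlying vector sheaf. Its Lie algebra is $\End(L)$, which contains the vector subsheaf $\ad(L)\cong L/Z(L)$.

\begin{theorem}\label{adjoint}
Let $L$ be a vector Lie algebra. There is a connected presentable subgroup $I(L)\subset\Aut(L)$ with Lie algebra $\ad(L)$ if and only if every $L(A)$ is the Lie algebra of an algebraic group. If $G$ is connected and weakly presentable, then $G/Z(G)\cong I(\Lie(G))$.
\end{theorem}
{\em Proof:}
If $I(L)$ exists, the image of $I(L)_A$ in $GL(L(A))$ has Lie algebra $\ad(L(A))$. This gives necessity.

For sufficiency, fix $A$ and a surjection $\Spec\Sym_A(\omega)\to L|_A$. Let $A'=A\oplus\omega$, with $\omega$ of square zero. Then $L(A')$ is graded, with degree zero part $L(A)$. The surjection is an element of its degree one part, so an endomorphism of $L|_A$ which kills $L(A')$ is zero. Hence $\Aut(L)_A$ is a closed subgroup of $GL(L(A'))$. Under this embedding, $\ad(L)(A)$ becomes the degree zero part of $\ad(L(A'))$. This is the intersection of $\ad(L(A'))$, which is algebraic by hypothesis, with the Lie algebra of the group preserving the grading. So it is algebraic, and Corollary \ref{bijection} and Theorem \ref{presentable} give $I(L)$.

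Now let $L=\Lie(G)$. The morphism $\Ad:G\to\Aut(L)$ has differential $\ad$, by the definition of the bracket. Its image is connected with Lie algebra $\ad(L)$, so it is $I(L)$. Suppose that $g\in G(T)$ is in the kernel, with $T$ of finite type. For every artinian point $A$ of $T$, conjugation by $g$ is trivial on the Lie algebra of the connected group $G_A$, and hence on $G_A$. By Corollary \ref{test}, $g$ is central. Thus the kernel is $Z(G)$.
\eop

\numero{Examples}

\subnumero{A weakly presentable group sheaf which is not presentable}

Let $S=\Spec k[a]$, and let $Y=\Spec k[y]$ map to $S$ by $a=y^2$. Let $N\subset\mu_2$ be the image of $S\sqcup Y$, where $S$ is sent to $1$ and $Y$ to $-1$. This is a P2 subgroup with $\Lie(N)=0$, so it is weakly presentable.

Suppose that $N$ is presentable, with vertical surjection $X\to N$. Near $y=0$, the section $-1\in N(Y)$ has an \'etale local lift $\sigma$ to $X$. Near $x=\sigma(0)$ the morphism $X\to\mu_2$ has the value $-1$. So $a=u^2$ for some $u$ in the henselization of $X$ at $x$, and $\sigma^*u=\pm y$. Then $u$ is a nonzero nilpotent modulo $a$. But the fiber of $X$ over $a=0$ is smooth by \cite[Proposition 2.4 and Corollary 6.3]{S}, a contradiction.

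The quotient $\Gm/N$ is a connected example: it is weakly presentable, and if it were presentable then the kernel $N$ would be too.

\subnumero{A P2 group sheaf which is not weakly presentable}

Over the same base, let $U=\{a\ne0\}$. Let $G\subset\Ga$ be the image of $S\sqcup(U\times\Af^1)$, with $S$ sent to the zero section. This is a P2 subgroup and $\Lie(G)=G$. It vanishes at all artinian points supported at the origin, but on no neighborhood of the origin. By Lemma \ref{vector} it is not a vector sheaf, although all the $G_A$ are vector groups. So Property 7 and Theorem \ref{unipotent} both fail for P2 group sheaves.

\subnumero{Reduced points do not suffice}

Let $A=k[a]/a^2$ and $S=\Spec A$. Let $G$ be the quotient of $\Gm$ by the closed subgroup $\{x:a(x-1)=0\}$. It is presentable and abelian, and it is trivial over every field. However $G_A=\Gm$, so $G$ is not a vector sheaf.

\subnumero{A Lie algebra which cannot be integrated}

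\begin{proposition}\label{counter}
Over $S=\Spec k[a,b]$, let $L$ be the vector bundle with basis $e,f,h,z$, with $z$ central and
$$
[h,e]=2e,\qquad[h,f]=-2f,\qquad[e,f]=ah+bz.
$$
Every $L(A)$ is the Lie algebra of an affine algebraic group. On no \'etale neighborhood of the origin is $L$ the Lie algebra of a P2 group sheaf.
\end{proposition}
{\em Proof:}
If $a$ is a unit in $A$, then $L(A)\cong\mathfrak{sl}_2(A)\oplus A$. Otherwise $\mathfrak n=\mm_Ah+Ae+Af+Az$ is a nilpotent ideal of codimension one, graded by $\ad(h)$, and $L(A)$ is the Lie algebra of $\Gm\ltimes\exp(\mathfrak n)$.

Suppose that $L=\Lie(G)$ near the origin, and let $G_0$ be the fiber of $G$ there. For $c\in k$, restrict to the line $b=ca$. On this line $\hh_c=\langle e,f,h+cz\rangle$ is a subbundle and a subalgebra. At the generic point it is the derived algebra, so it is algebraic there. By Corollary \ref{bundle}, its fiber at the origin is an algebraic subalgebra of $\Lie(G_0)$.

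Let $D\subset G_0$ be the identity component of the stabilizer of $h$ in the adjoint representation. Its Lie algebra is $\langle h,z\rangle$, so it is commutative. The intersection $\hh_c\cap\Lie(D)=k(h+cz)$ is the Lie algebra of a connected one-dimensional subgroup $D_c\subset D$. This subgroup acts on $ke$ by a nontrivial character, so $D_c\cong\Gm$. Hence $D=D_0D_1$ is a torus. But a torus has only countably many subtori, whereas the $D_c$ for $c\in k$ are distinct.
\eop

This completes the proofs of the statements in the introduction. For statement A:
\newline
Properties 1--5 and 7 are Corollary \ref{closure};
\newline
Property 6 is Corollary \ref{component};
\newline
Property 8 is Theorem \ref{adjoint}; and
\newline
the strictness of the inclusions is given by the first two examples above.

\subnumero{Questions}

{\bf 1.}\, {\em Which vector Lie algebras come from group sheaves?} Theorems \ref{unipotent} and \ref{adjoint} settle the nilpotent case and the case of trivial center. Proposition \ref{counter} shows that in general the algebraicity of all the $L(A)$ is not enough. We do not have a description of the remaining obstruction.

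{\bf 2.}\, {\em Can Theorem \ref{integration} be used to construct representations?} The questions of \cite[\S 9]{S} on faithful representations and on stabilizers in tensor powers are not addressed here.

\end{document}
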